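\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,hyperref}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Def}{\mathrm{Def}}
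\newcommand{\Kur}{\mathrm{Kur}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nor}{\mathrm{nor}}

\title{Deformation of Hilbert schemes of points via Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\maketitle

\begin{abstract}
The Hilbert scheme of $n$ points on a compact complex surface can have more deformations than the surface. Its tangent and obstruction spaces are known, but the equations of its Kuranishi space have been found only for special surfaces. We determine this Kuranishi space for every compact complex surface and every $n\geq 3$: it parametrizes deformations of the surface equipped with a Poisson structure and $q$ commuting Poisson vector fields, where $q$ is the irregularity. The same holds for $n=2$ if the surface is regular or has no vector fields. The proof regards a Poisson structure as a Dirac structure and turns it into a deformation of complex structure by a change of complement, which carries obstructions along with it. As examples, we compute singular and reducible Kuranishi spaces arising from unobstructed surfaces. Finally, when $q=p_g=0$, we identify the Kodaira-Spencer algebra of the Hilbert scheme, up to a central summand, with the Hochschild complex of the surface.
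\end{abstract}

\section{Introduction}

When one compact complex manifold is built from another, it is natural to ask whether the deformations of the new manifold can be described in terms of the old one. A computation of tangent spaces does not answer this question. The Kuranishi space is cut out of its tangent space by nonlinear equations, and to find them one must compare the differential graded Lie algebras (DGLAs) which govern the two problems.

A classical test case is the Hilbert scheme, or Douady space, $S^{[n]}$ of $n\geq2$ points on a compact complex surface $S$. For a K3 surface, Beauville~\cite{Be} showed that $S^{[n]}$ has one more modulus than $S$. Fantechi~\cite{Fa} proved that $S$ and $S^{[n]}$ have the same deformations if $H^0(\Theta_S)\otimes H^1(\OO_S)$ and $H^0(K_S^{-1})$ vanish, where $\Theta$ denotes the tangent sheaf. Hitchin~\cite{Hi} explained the role of the second group. An anticanonical section is a Poisson structure; it induces a Poisson structure on $S^{[n]}$~\cite{Bo}, and contracting the latter with the class of the exceptional divisor gives an unobstructed element of $H^1(\Theta_{S^{[n]}})$. Algebraic families of this kind were built from noncommutative surfaces by Nevins and Stafford~\cite{NS} for the plane, by Li~\cite{Li} for del Pezzo surfaces, and by Rains~\cite{Ra} for rationally ruled surfaces. The general formula
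\begin{equation}\label{eq:tangent}
H^1(\Theta_{S^{[n]}})\cong H^1(\Theta_S)\oplus H^0(K_S^{-1})\oplus\big(H^0(\Theta_S)\otimes H^1(\OO_S)\big)
\end{equation}
is due to Belmans, Fu and Krug~\cite{BFK} in the projective case. Fu~\cite{Fu} extended it to all compact surfaces and computed the obstruction space as well.

These results leave open which elements of~\eqref{eq:tangent} are unobstructed, and whether the known families are complete. To our knowledge, the Kuranishi space has been determined only in Fantechi's situation and in special cases where it is smooth. Our main result gives its equations.

\begin{theorem*}
Let $S$ be a connected compact complex surface, let $q=h^1(\OO_S)$, and let $n\geq3$. The Kuranishi space of $S^{[n]}$ is isomorphic, as a possibly nonreduced analytic germ, to the germ at the origin of the space of tuples
\[
(t,\sigma,v_1,\dots,v_q),\qquad t\in\Kur(S),\quad \sigma\in H^0(K_{S_t}^{-1}),\quad v_i\in H^0(\Theta_{S_t}),
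\]
satisfying $[v_i,\sigma]=0$ and $[v_i,v_j]=0$. The same is true for $n=2$ if $q=0$ or $H^0(\Theta_S)=0$.
\end{theorem*}

Here $\Kur(S)$ is the Kuranishi space of $S$, with fibres $S_t$. The analytic structure on the space of tuples is specified in Definition~\ref{def:K}, and the result is proved as Theorem~\ref{thm:main}. No K\"ahler hypothesis is needed, and the answer is the same for all $n\geq3$. We do not determine the Kuranishi space of $S^{[2]}$ when $S$ is irregular and has vector fields; see Remark~\ref{rem:two}.

Our method comes from the work of Gualtieri, Matviichuk and Scott~\cite{GMS}. They showed that the DGLA of a Dirac structure is independent, up to $L_\infty$-isomorphism, of the complement used to define it, and deduced that closed 2-forms act on the deformation theory of multivector fields. We apply this principle to the Dirac structure of a complex manifold. The action of a 2-form then mixes Poisson structures with deformations of complex structure. Hitchin's unobstructedness theorem has been reproved in related terms by Fiorenza and Manetti~\cite{FM} and by Gualtieri~\cite{Gu}, and our Lemma~\ref{lem:retract} is a version of their inductive arguments. Those works integrate first-order deformations for one fixed Poisson manifold. We need the complex structure and the Poisson structure to vary together over an arbitrary Artin ring, and we need to follow the obstruction classes when they do \emph{not} vanish. Both are possible because the Courant tensor of a Lagrangian subbundle makes no reference to a complement.

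Section~\ref{sec:notation} fixes notation and explains the idea. In Section~\ref{sec:construction} we construct a map from the deformations of $(S,\sigma,v_1,\dots,v_q)$ to those of $S^{[n]}$. In Section~\ref{sec:action} we compute its effect on tangent and obstruction spaces and deduce the theorem. Section~\ref{sec:examples} contains examples.

One application concerns noncommutative geometry. For surfaces with $q=p_g=0$, Belmans, Fu and Raedschelders~\cite{BFR} related the deformations of the Hilbert scheme to the Hochschild cohomology of $S$ at the level of vector spaces. In Section~\ref{sec:nc} we show that the two deformation problems are governed by $L_\infty$-quasi-isomorphic algebras, up to a central summand.

\section{Notation and Motivation}\label{sec:notation}

\subsection{Dirac structures and the extended deformation complex}

Let $Z$ be a compact complex manifold, with complexified tangent bundle $T=T_{1,0}\oplus T_{0,1}$. We equip $\TT=T\oplus T^*$ with the pairing $\langle U+\alpha,V+\beta\rangle=\alpha(V)+\beta(U)$ and the bracket
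\[
[\![U+\alpha,V+\beta]\!]=[U,V]+\mathcal L_U\beta-\iota_Vd\alpha .
\]
A closed 2-form $B$ defines an automorphism $e^B(U+\alpha)=U+\alpha+\iota_UB$ of both structures.

\begin{definition}
The \textbf{Courant tensor} of a Lagrangian subbundle $N\subset\TT$ is the section $\Upsilon_N(x,y,z)=\langle[\![x,y]\!],z\rangle$ of $\wedge^3N^*$. If it vanishes, $N$ is a \textbf{Dirac structure}.
\end{definition}

Let $M$ and $L$ be complementary Dirac structures, so that $L=M^*$. By~\cite{LWX}, the space $\Omega_M[1]=\Gamma(\wedge M^*)[1]$ is a DGLA, with the Lie algebroid differential $d_M$ and the Schouten bracket $[\cdot,\cdot]_L$. Each Lagrangian complementary to $L$ is the graph $M_\xi$ of a unique $\xi\in\Omega^2_M$, viewed as a map $M\to L$. Its Courant tensor, pulled back along $x\mapsto x+\xi x$, is up to a universal sign
\begin{equation}\label{eq:curv}
\Phi(\xi)=d_M\xi+\tfrac12[\xi,\xi]_L .
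\end{equation}
This is the computation behind \cite[Theorem 6.1]{LWX}. The dependence on $L$ is described by the following result, which holds equally for complex Dirac structures.

\begin{theorem}[{\cite[Corollary 3.8 and Theorem 4.2]{GMS}}]\label{thm:GMS}
Let $L'$ be a second Dirac complement of $M$, equal to the graph of $\varepsilon\colon L\to M$. The DGLAs defined by $L$ and $L'$ are related by an $L_\infty$-isomorphism whose linear term is the identity. It acts on Maurer-Cartan elements by $\xi\mapsto\xi(1-\varepsilon\xi)^{-1}$, that is, by rewriting $M_\xi$ as a graph with values in $L'$.
\end{theorem}

\begin{example}[The extended deformation complex]
From now on we take
\[
M=T_{0,1}\oplus T^*_{1,0},\qquad L=T_{1,0}\oplus T^*_{0,1}.
\]
The resulting DGLA is $\fG_Z=\bigoplus_{p,k\geq0}\Omega^{0,k}(\wedge^pT_{1,0})$, with differential $\delbar$, where the summand $(p,k)$ has degree $p+k-1$. The terms with $p\geq1$ form a sub-DGLA $\fP_Z$, and those with $p=1$ form the Kodaira-Spencer algebra $\fK_Z$. As complexes, both are direct summands of $\fG_Z$. We write $\pr$ for the projection to $\fK_Z$. Its restriction $\fP_Z\to\fK_Z$ is a morphism of DGLAs.
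\end{example}

\subsection{Main motivating idea}

An element of $\fG_Z$ of degree one is a sum $\xi=\sigma+\phi+\beta$ of a bivector, a Beltrami differential and a $(0,2)$-form. When $\beta=0$, the Maurer-Cartan equation says that $\phi$ defines a complex structure for which $\sigma$ is holomorphic and Poisson. This complex structure is read off from the Dirac structure as the intersection $M_\xi\cap T$.

Now $T$ is only one of the Dirac complements of $T^*$; the graph of any closed 2-form is another. To intersect with the graph of $-\omega$ is to apply $e^\omega$ and then intersect with $T$. If $\omega$ has type $(1,1)$, this replaces a Poisson structure $\sigma$ by
\[
\sigma+\iota_\omega\sigma+\tfrac12\iota_\omega^2\sigma ,
\]
where $\iota_\omega$ is a contraction defined below. A Beltrami differential has appeared, together with a $(0,2)$-form which a second change of complement will remove. Since neither step alters the Courant tensor, the obstruction to extending $\sigma$ is converted by the same contraction into the obstruction to extending the new complex structure.

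On the Hilbert scheme we take $\omega$ to represent the exceptional divisor. We shall find that contraction with this class loses no information about the surface, either in the tangent space or in the obstruction space.

\subsection{Deformation functors and obstructions}

We refer to~\cite{Ma} for the facts in this subsection. Let $A$ be a local Artin $\CC$-algebra with maximal ideal $\fm_A$. For a DGLA $\fg$, we write $\MC_\fg(A)$ for the set of solutions of $\Phi(\xi)=0$ in $\fg^1\otimes\fm_A$, and $\Def_\fg(A)$ for its quotient by gauge equivalence. The map $\MC_\fg\to\Def_\fg$ is smooth, and $\Def_\fg$ has tangent space $H^1(\fg)$.

Let $A'\to A$ be a small extension with kernel $J$, so that $\fm_{A'}J=0$. If $\xi'\in\fg^1\otimes\fm_{A'}$ lifts $\xi\in\MC_\fg(A)$, the class
\[
\ob(\xi)=[\Phi(\xi')]\in H^2(\fg)\otimes J
\]
depends only on the gauge class of $\xi$. It vanishes exactly when $\xi$ lifts to $\MC_\fg(A')$. Morphisms of DGLAs respect these classes, and quasi-isomorphisms induce isomorphisms of the functors $\Def$. By a \textbf{homotopy morphism} we mean a zigzag of DGLA morphisms whose backward arrows are quasi-isomorphisms.

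A \textbf{hull} of $\Def_\fg$ is a complete local ring $R$ with a smooth map $h_R\to\Def_\fg$ which is bijective on tangent spaces; here $h_R$ is the functor of points of $R$. Hulls are unique up to isomorphism, and the completed local ring of $\Kur(Z)$ is a hull of $\Def_{\fK_Z}$. We use the standard smoothness criterion in the following form.

\begin{lemma}\label{lem:criterion}
Let $R$ be a hull of $\Def_\fg$, and let $f\colon h_R\to\Def_{\fg'}$ be a natural transformation which is bijective on tangent spaces. Suppose that $\ob(f(a))=\theta(\ob(a))$ for all points $a$ and all small extensions, where $\theta\colon H^2(\fg)\to H^2(\fg')$ is linear and injective. Then $R$ is a hull of $\Def_{\fg'}$.
\end{lemma}

\begin{proof}
If $f(a)$ has a lift $y$, then $\ob(a)=0$, so $a$ has a lift $a'$. The group $H^1(\fg')\otimes J$ acts transitively on the lifts of $f(a)$, compatibly with its action on the lifts of $a$. We may therefore adjust $a'$ so that $f(a')=y$.
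\end{proof}

\subsection{Poisson surfaces with commuting vector fields}

Let $\mathcal S\to\Kur(S)$ be the Kuranishi family of the surface $S$. For a vector bundle $\mathcal F$ on $\mathcal S$, Grauert's theorem provides a holomorphic family of linear maps
\[
d_{\mathcal F}(t)\colon H^0(S,\mathcal F_0)\to H^1(S,\mathcal F_0),\qquad d_{\mathcal F}(0)=0,
\]
whose kernel computes the sections of $\mathcal F$ after any base change. The analytic space $\{(t,s): d_{\mathcal F}(t)s=0\}$ therefore represents the fibrewise sections of $\mathcal F$.

\begin{definition}\label{def:K}
Form this space for the sum of the relative anticanonical bundle and $q$ copies of the relative tangent bundle. We let $\mathcal K(S)$ be the germ at the origin of its closed subspace defined by $[v_i,\sigma]=0$ and $[v_i,v_j]=0$.
\end{definition}

Let $V=H^1(\OO_S)$, placed in degree one, with basis $\eta_1,\dots,\eta_q$. Regard $\wedge V$ as a commutative dg algebra with zero differential, and put
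\[
\fq_S=\fP_S\otimes\wedge V .
\]

\begin{lemma}\label{lem:hull}
The completed local ring of $\mathcal K(S)$ is a hull of $\Def_{\fq_S}$.
\end{lemma}

\begin{proof}
An element of degree one has the form $\phi+\sigma+\sum v_i\otimes\eta_i$. Since $[\sigma,\sigma]=0$ on a surface, the Maurer-Cartan equation reads
\[
\delbar\phi+\tfrac12[\phi,\phi]=0,\qquad \delbar\sigma+[\phi,\sigma]=0,\qquad \delbar v_i+[\phi,v_i]=0,\qquad [v_i,\sigma]=[v_i,v_j]=0 .
\]
Moreover $\fq_S^0=\fK_S^0$. Hence $\Def_{\fq_S}(A)$ classifies deformations of $S$ over $A$, together with a relative bivector field and $q$ relative vector fields which vanish modulo $\fm_A$ and satisfy the equations of Definition~\ref{def:K}.

This gives a map from $\mathcal K(S)$ to $\Def_{\fq_S}$, and both tangent spaces equal the right hand side of~\eqref{eq:tangent}. To prove smoothness, consider such a tuple over $A'$ whose reduction is identified with an $A$-point of $\mathcal K(S)$. By versality of the Kuranishi family, the identification extends to an isomorphism of the underlying deformation with a pullback of $\mathcal S$ to $A'$. Transporting $\sigma$ and the $v_i$ along it gives the required $A'$-point.
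\end{proof}

\section{Construction of the map of deformation spaces}\label{sec:construction}

\subsection{Action of closed 2-forms}

Let $\omega$ be a closed 2-form on $Z$ with $\omega^{0,2}=0$. Then $e^\omega M=M$, so $e^\omega$ acts on $M^*=\TT/M$ and hence on $\fG_Z$. We call this automorphism of complexes $\Lambda_\omega$. Explicitly, $\Lambda_\omega=\exp(\iota_\omega)$, where $\iota_\omega$ is the derivation of $\wedge L$ which sends $U\in T_{1,0}$ to $\iota_U\omega^{1,1}$ and kills $T^*_{0,1}$. On cohomology, $\iota_\omega$ is up to sign the contraction
\[
H^k(\wedge^p\Theta_Z)\to H^{k+1}(\wedge^{p-1}\Theta_Z)
\]
with the class of $\omega^{1,1}$ in $H^1(\Omega^1_Z)$.

\begin{lemma}\label{lem:Linfty}
The map $\Lambda_\omega$ is the linear term of an $L_\infty$-automorphism of $\fG_Z$.
\end{lemma}

\begin{proof}
It is a DGLA isomorphism from the algebra of the pair $(M,L)$ to that of the pair $(M,e^\omega L)$. Compose it with the $L_\infty$-isomorphism of Theorem~\ref{thm:GMS}, as in \cite[\S5.3]{GMS}. When $\omega$ has pure type $(1,1)$ we have $e^\omega L=L$, and the second step is trivial.
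\end{proof}

We also need forms which move $M$ infinitesimally. Let $B=\omega+B_1$, where $\omega$ is as above and $B_1$ is an arbitrary closed 2-form with coefficients in $\fm_A$. For $\xi\in\fG_Z^1\otimes\fm_A$, the Lagrangian $e^BM_\xi\subset\TT\otimes A$ reduces to $M$. It is therefore the graph of a unique element $B*\xi$ of $\fG^1_Z\otimes\fm_A$. Writing $e^B$ in block form on $M\oplus L$, we find
\begin{equation}\label{eq:fractional}
B*\xi=\big(B^{0,2}+(1+B^{1,1})\xi\big)\big(1+B^{1,1}+B^{2,0}\xi\big)^{-1}.
\end{equation}
For $B$ of type $(2,0)$ this is the formula of Theorem~\ref{thm:GMS}.

\begin{proposition}\label{prop:action}
The operation $*$ is an action of the additive group of such forms $B$. It is natural in $A$ and preserves $\MC_{\fG_Z}(A)$. For a small extension $A'\to A$ with kernel $J$, the following hold.
\begin{enumerate}
\item[i)] If $C$ is a closed 2-form with coefficients in $J$, then $C*\xi'=\xi'+C^{0,2}$ for all $\xi'\in\fG_Z^1\otimes\fm_{A'}$.
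\item[ii)] If $\xi\in\MC_{\fG_Z}(A)$ and $B\equiv\omega$ modulo $\fm_A$, then $\ob(B*\xi)=\Lambda_\omega\,\ob(\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertions hold because $e^{B+C}=e^Be^C$ and $e^B$ takes Dirac structures to Dirac structures. Statement i) follows from~\eqref{eq:fractional} and $\fm_{A'}J=0$.

For ii), lift $\xi$ to $\xi'$ and $B$ to a closed form $B'$, and put $N=M_{\xi'}$. The tensor $\Upsilon_N$ takes values in $J$, so it depends only on the reductions of its arguments modulo $\fm_{A'}$. It is thus an element of $\Omega^3_M\otimes J$, defined without any choice of complement, and by~\eqref{eq:curv} this element is $\pm\Phi(\xi')$. Now $g=e^{B'}$ satisfies
\[
\Upsilon_{gN}(gx,gy,gz)=\Upsilon_N(x,y,z),
\]
and $g$ reduces to $e^\omega$. Hence $\Phi(B'*\xi')=\Lambda_\omega\Phi(\xi')$.
\end{proof}

\subsection{From Poisson deformations to complex deformations}

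Suppose that
\begin{equation}\label{eq:hyp}
H^2(Z,\CC)\to H^2(Z,\OO_Z)\quad\text{is surjective.}
\end{equation}
Since $(d\gamma)^{0,2}=\delbar\gamma$ for $\gamma\in\Omega^{0,1}$, every $\delbar$-closed $(0,2)$-form is then a component of a closed 2-form. Choose a vector space $\mathcal W$ of closed 2-forms which projects isomorphically onto the $\delbar$-closed $(0,2)$-forms.

\begin{lemma}\label{lem:retract}
For each $\zeta\in\MC_{\fG_Z}(A)$ there is a unique $B\in\mathcal W\otimes\fm_A$ such that $r(\zeta)=B*\zeta$ lies in $\MC_{\fP_Z}(A)$. The map $r$ is natural in $A$, and $\ob(r(\zeta))=\ob(\zeta)$ under the inclusion $H^2(\fP_Z)\subset H^2(\fG_Z)$.
\end{lemma}

\begin{proof}
We use induction along small extensions $A'\to A$. Let $\zeta'\in\MC_{\fG_Z}(A')$, let $B$ be the form attached to its reduction, and lift $B$ to $B'\in\mathcal W\otimes\fm_{A'}$. Write $B'*\zeta'=\sigma+\phi+\beta$. Then $\beta\in\Omega^{0,2}\otimes J$, and the $\Omega^{0,3}$ component of the Maurer-Cartan equation is
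\[
0=\delbar\beta+[\phi,\beta]=\delbar\beta .
\]
By Proposition~\ref{prop:action} i), adding $C\in\mathcal W\otimes J$ to $B'$ adds $C^{0,2}$ to $\beta$. So exactly one lift $B'$ has $\beta=0$. Naturality follows from uniqueness, and the last assertion is Proposition~\ref{prop:action} ii) with $\omega=0$.
\end{proof}

\begin{theorem}\label{thm:convert}
Let $Z$ satisfy~\eqref{eq:hyp}, and let $\omega$ be a closed 2-form with $\omega^{0,2}=0$. There is a natural transformation $\kappa_\omega\colon\MC_{\fP_Z}\to\Def_{\fK_Z}$ which acts on tangent vectors and on obstruction classes by
\[
\lambda_\omega=\pr\circ\Lambda_\omega\colon H^k(\fP_Z)\to H^k(\Theta_Z),\qquad k=1,2 .
\]
\end{theorem}

\begin{proof}
Let $\kappa_\omega(\xi)$ be the gauge class of $\pr(r(\omega*\xi))$. Over the dual numbers, \eqref{eq:fractional} gives $\omega*\xi=\Lambda_\omega\xi$, and $r$ deletes the $(0,2)$-form. This proves the claim for tangent vectors. For obstructions, combine Proposition~\ref{prop:action} ii), Lemma~\ref{lem:retract}, and the fact that $\pr\colon\fP_Z\to\fK_Z$ is a DGLA morphism.
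\end{proof}

\subsection{From the surface to its Hilbert scheme}

Fix $n\geq2$. Let $X=S^{[n]}$ and $Y=S^{(n)}=S^n/\fS_n$, with the Hilbert-Chow morphism and the quotient map
\[
X\xrightarrow{\ \rho\ }Y\xleftarrow{\ u\ }S^n .
\]
Locally on $Y$, the map $\rho$ is isomorphic to the corresponding map for $\CC^2$~\cite{dCM}. The latter is a projective symplectic resolution, whose symplectic form agrees with that of $(\CC^2)^n$ on the locus of distinct points~\cite{Be}. For a tensor or cohomology class $x$ on $S$, we write $x^{(m)}=\sum_{i=1}^mp_i^*x$ for the associated invariant object on $S^m$.

\begin{lemma}\label{lem:push}
We have $\rho_*\wedge^p\Theta_X=(u_*\wedge^p\Theta_{S^n})^{\fS_n}$, compatibly with Schouten brackets. Moreover $H^\bullet(\OO_X)=H^\bullet(\OO_{S^n})^{\fS_n}$, and $X$ satisfies~\eqref{eq:hyp}.
\end{lemma}

\begin{proof}
The first claim is local on $Y$, so we may use the symplectic forms to convert multivector fields into forms. It then becomes the extension theorem $\rho_*\Omega^p_X=(u_*\Omega^p_{S^n})^{\fS_n}$ for quotient singularities~\cite{St}. The identification is the identity on the locus of distinct points, so it respects brackets. The second claim holds because quotient singularities are rational.

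On every compact complex surface the Fr\"olicher spectral sequence degenerates at $E_1$ \cite[IV.2]{BHPV}, so $H^k(S,\CC)\to H^k(\OO_S)$ is onto for all $k$. By the K\"unneth formula the same is true for $S^n$. Taking invariants and pulling back from $Y$ to $X$ gives~\eqref{eq:hyp}.
\end{proof}

Smooth tensors on $S^n$ need not lift to $X$, so we compare the two Dolbeault algebras through sheaves. For a sheaf of DGLAs $\mathcal L$, let $R\Gamma(\mathcal L)$ be the Thom-Whitney totalization of the sections of its Godement resolution~\cite{NA,HS}. This DGLA computes the hypercohomology of $\mathcal L$ and is functorial in the space and in the sheaf. It receives a quasi-isomorphism from $\Gamma(\mathcal L)$ when $\mathcal L$ is fine. There is also a DGLA morphism $R\Gamma(\mathcal L)\otimes R\Gamma(\CC)\to R\Gamma(\mathcal L)$ inducing the cup product, where $R\Gamma(\CC)$ is a commutative dg algebra.

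\begin{proposition}\label{prop:lift}
There is a homotopy morphism $\fq_S\to\fP_X$. For $x\in H^\bullet(\wedge^p\Theta_S)$, it sends the class $x\otimes\eta_{i_1}\cdots\eta_{i_j}$ to the image in $H^\bullet(\wedge^p\Theta_X)$ of
\[
x^{(n)}\eta_{i_1}^{(n)}\cdots\eta_{i_j}^{(n)}\in H^\bullet(\wedge^p\Theta_{S^n})^{\fS_n}=H^\bullet(Y,\rho_*\wedge^p\Theta_X).
\]
\end{proposition}

\begin{proof}
Tensors pulled back from different factors commute, so $x\mapsto x^{(n)}$ is a DGLA morphism $\fP_S\to(\fP_{S^n})^{\fS_n}$. The target consists of the sections of a fine resolution of the sheaf of graded Lie algebras
\[
\mathcal L=\bigoplus_{p\geq1}\rho_*\wedge^p\Theta_X[1-p]
\]
on $Y$, by Lemma~\ref{lem:push}. We obtain a homotopy morphism $\fP_S\to R\Gamma(Y,\mathcal L)$.

Next, lift each $\eta_i$ to a class in $H^1(S,\CC)$, symmetrize it to a class in $H^1(Y,\CC)$, and represent the latter by a cocycle in $R\Gamma(Y,\CC)$. As $\wedge V$ is free, these cocycles define a morphism $\wedge V\to R\Gamma(Y,\CC)$. The required map is the composite
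\[
\fP_S\otimes\wedge V\to R\Gamma(Y,\mathcal L)\otimes R\Gamma(Y,\CC)\to R\Gamma(Y,\mathcal L)\to R\Gamma\Big(X,\bigoplus_{p\geq1}\wedge^p\Theta_X[1-p]\Big)\simeq\fP_X ,
\]
in which the last equivalence comes from the Dolbeault resolution.
\end{proof}

\section{Action of the map on tangent and obstruction spaces}\label{sec:action}

Let $E\subset X$ be the exceptional divisor. From now on $\omega$ is the curvature of a Hermitian metric on $\OO_X(E)$, a closed $(1,1)$-form. Let
\[
\theta^k\colon H^k(\fq_S)\to H^k(\fP_X)\xrightarrow{\ \lambda_\omega\ }H^k(\Theta_X)
\]
be the composite of the maps in Proposition~\ref{prop:lift} and Theorem~\ref{thm:convert}. It lifts classes with values in vector fields, and it lifts and then applies $\iota_\omega$ to classes with values in bivector fields.

To compute $\theta^k$ we need the direct images of $\Theta_X$. Their cohomology is known~\cite{Fa,Hi,Fu}, but we must also identify the contraction $\iota_\omega$, so we give the argument. Consider the finite map
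\[
\nu\colon D=S\times S^{(n-2)}\to Y,\qquad (x,z)\mapsto 2x+z,
\]
and let $\mathcal N$ be the pullback of $K_S^{-1}$ to $D$. The normal bundle of the diagonal $\{x_1=x_2\}\subset S^n$ is identified with $\Theta_S$ by taking the difference of the first two components. Restricting an invariant bivector field to this diagonal and projecting to the determinant of the normal bundle, we obtain a map of $\OO_Y$-modules
\[
\nor\colon\rho_*\wedge^2\Theta_X\to\nu_*\mathcal N,\qquad \nor(\sigma^{(n)})=2\sigma .
\]

\begin{lemma}\label{lem:direct}
We have $R^k\rho_*\Theta_X=0$ for $k\geq2$. There is an isomorphism $R^1\rho_*\Theta_X\cong\nu_*\mathcal N$ which identifies $\iota_\omega\colon\rho_*\wedge^2\Theta_X\to R^1\rho_*\Theta_X$ with $\nor$.
\end{lemma}

\begin{proof}
A projective symplectic resolution satisfies $R^k\rho_*\Omega^p=0$ for $k>p$ \cite[\S2]{Ka}. Locally on $Y$ we have $\Theta_X\cong\Omega^1_X$, which gives the first claim.

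Let $W\subset Y$ be the locus of cycles supported on at most $n-2$ points; it is empty if $n=2$. Otherwise $W$ has codimension $4$ in $Y$, while $\rho^{-1}W\subset X$ and $\nu^{-1}W\subset D$ have codimension $2$.

\emph{Step 1: the isomorphism off $W$.} Near a cycle with a single double point, use coordinates $(y,w)\in\CC^2\times\CC^{2n-2}$ on $S^n$ in which the transposition is $y\mapsto-y$. Then $X$ is locally the product of the $w$-space with the total space $Q$ of $\OO_{\PP^1}(-2)$. Let $C\subset Q$ be the zero section and $N_C$ its normal bundle. We have $H^1(\OO_Q)=0$. The tangent bundle of $Q$ is an extension of the pullback of $\OO(2)$ by the pullback of $\OO(-2)$, and it follows that
\[
H^1(\Theta_Q)\to H^1(C,N_C)\cong\CC
\]
is an isomorphism. So $R^1\rho_*\Theta_X$ is here free of rank one over the functions of $w$, and its sections are detected by their images in $H^1(C,N_C)$ for each $w$.

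An invariant bivector field has the form
\[
\pi=g\,\partial_{y_1}\wedge\partial_{y_2}+\sum_j\partial_{w_j}\wedge U_j+\sum_{j<k}g_{jk}\,\partial_{w_j}\wedge\partial_{w_k},
\]
where $g$ and $g_{jk}$ are even in $y$ and the $U_j$ are invariant vector fields in the $y$-directions. Up to a unit, $\nor(\pi)=g(0,w)$. The $U_j$ vanish at $y=0$, so their lifts are tangent to $E$. Hence the last two sums are tangent to $E$, and they contribute nothing to the image of $\iota_\omega\pi$ in $H^1(C,N_C)$. The lift of $\partial_{y_1}\wedge\partial_{y_2}$ is nondegenerate on $Q$ and induces an isomorphism $\Omega^1_C\cong N_C$. Since $E\cdot C=-2$, the class of $\omega$ in $H^1(\Omega^1_C)$ is nonzero. Therefore $\iota_\omega\pi$ is a fixed nonzero multiple of $g(0,w)$.

Thus $\iota_\omega$ and $\nor$ are both surjective on $Y\setminus W$ and have the same kernel there. This gives the isomorphism off $W$. Since $D$ is normal, sections of $\mathcal N$ extend uniquely across $\nu^{-1}W$. The isomorphism therefore extends to a map $e\colon R^1\rho_*\Theta_X\to\nu_*\mathcal N$ with $e\circ\iota_\omega=\nor$.

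\emph{Step 2: $e$ is injective.} We use Scheja's theorem~\cite{Sc}: for a vector bundle on a manifold, restriction to the complement of an analytic set is injective on $H^1$ if the codimension is at least $2$, and bijective if it is at least $3$. Let $U\subset Y$ be a Stein open set. A section of $\ker e$ over $U$ is a class $\alpha\in H^1(\rho^{-1}U,\Theta_X)$. By the Leray sequence, its restriction to $\rho^{-1}(U\setminus W)$ comes from
\[
H^1(U\setminus W,\rho_*\Theta_X)=H^1(u^{-1}(U\setminus W),\Theta_{S^n})^{\fS_n}=H^1(u^{-1}U,\Theta_{S^n})^{\fS_n}=0 .
\]
As $\rho^{-1}W$ has codimension $2$, we conclude that $\alpha=0$.

\emph{Step 3: $e$ is surjective.} It suffices to show that $\nor$ is. The stalk of $\nu_*\mathcal N$ at a cycle $z$ is a direct sum indexed by the multiple points $x$ of $z$. Take a germ $\sigma$ of $K_S^{-1}$ at $x$, and extend it by zero near the other points of $z$. Then $\nor(\sigma^{(n)})$ equals $2\sigma$ in the summand of $x$ and zero in the others.

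These elements generate the stalk over $\OO_{Y,z}$. Indeed, the local rings of a symmetric product are generated, as analytic algebras, by the power sums $f^{(m)}$. On $D$ we have $f^{(n-2)}=\nu^*f^{(n)}-2f(x)$. Hence the local ring of $D$ at $(x,z-2x)$, modulo the maximal ideal of $z$, is a quotient of $\OO_{S,x}$, and Nakayama's lemma applies.
\end{proof}

\begin{lemma}\label{lem:cohomology}
For every $n\geq2$, the map $\theta^1$ is bijective and $\theta^2$ is injective on the summand $H^2(\fP_S)$. If $n\geq3$, then $\theta^2$ is injective. If $H^1(\OO_S)=H^2(\OO_S)=0$, then $\theta^k$ is bijective for all $k$ and all $n\geq2$.
\end{lemma}

\begin{proof}
Put $O_m=H^\bullet(\OO_{S^m})^{\fS_m}$, so that $O^0_m=\CC$, and $O^1_m\cong V$ for $m\geq1$. By Lemmas~\ref{lem:push} and~\ref{lem:direct} and the K\"unneth formula,
\[
H^\bullet(\rho_*\Theta_X)=H^\bullet(\Theta_S)\otimes O_{n-1},\qquad H^\bullet(R^1\rho_*\Theta_X)=H^\bullet(K_S^{-1})\otimes O_{n-2}.
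\]
The Leray spectral sequence reduces to a long exact sequence
\begin{equation}\label{eq:leray}
\cdots\to H^k(\rho_*\Theta_X)\xrightarrow{\ a\ }H^k(\Theta_X)\xrightarrow{\ b\ }H^{k-1}(R^1\rho_*\Theta_X)\to H^{k+1}(\rho_*\Theta_X)\to\cdots .
\end{equation}
Now $H^\bullet(\fq_S)$ is the direct sum of $H^\bullet(\Theta_S)\otimes\wedge V$ and $H^{\bullet-1}(K_S^{-1})\otimes\wedge V$. On the first summand $\theta=a\circ\alpha$, and on the second $b\circ\theta=\pm\beta$ by Lemma~\ref{lem:direct}, where
\begin{align*}
\alpha(\phi\otimes\eta_{i_1}\cdots\eta_{i_j})&=(\phi\otimes1)\prod_{l}\big(\eta_{i_l}\otimes1+1\otimes\eta_{i_l}^{(n-1)}\big),\\
\beta(\sigma\otimes\eta_{i_1}\cdots\eta_{i_j})&=(2\sigma\otimes1)\prod_{l}\big(2\eta_{i_l}\otimes1+1\otimes\eta_{i_l}^{(n-2)}\big).
\end{align*}

The algebra map $\wedge V\to O_m$, $\eta\mapsto\eta^{(m)}$, is injective in degrees $j\leq m$: its component in $V^{\otimes j}\otimes1\otimes\cdots\otimes1$ is the antisymmetrization. Looking at the terms of highest degree in the second tensor factor, we see that
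\begin{itemize}
\item[--] $\alpha$ is injective on $H^\bullet(\Theta_S)\otimes\wedge^{\leq n-1}V$;
\item[--] $\beta$ is injective on $H^\bullet(K_S^{-1})\otimes\wedge^{\leq n-2}V$.
\end{itemize}

On $H^1(\fq_S)$, only $j\leq1$ occurs for $\alpha$ and only $j=0$ for $\beta$. Both maps are injective there, and hence bijective by dimension. By~\eqref{eq:leray}, $\theta^1$ is bijective. In particular $b$ is onto for $k=1$, so $a$ is injective for $k=2$.

On $H^2(\fq_S)$, only $j\leq2$ occurs for $\alpha$ and only $j\leq1$ for $\beta$. Both maps are injective there if $n\geq3$, and for every $n$ they are injective on the part $j=0$. Given an element of $\ker\theta^2$ in either situation, applying $b$ shows that its bivector part vanishes. The injectivity of $a\circ\alpha$ then shows that the rest vanishes.

Finally, if $H^\bullet(\OO_S)=\CC$, then $\alpha$ and $\beta$ are bijective in all degrees. Hence $b$ is always onto, $a$ is always injective, and $\theta$ is bijective.
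\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a connected compact complex surface. Suppose that $n\geq3$, or that $n=2$ and $H^0(\Theta_S)\otimes H^1(\OO_S)=0$. Then $\Kur(S^{[n]})\cong\mathcal K(S)$ as analytic germs.
\end{theorem}

\begin{proof}
Let $R$ be the completed local ring of $\mathcal K(S)$, and suppose first that $n\geq3$. Lemma~\ref{lem:hull} and Proposition~\ref{prop:lift} give maps
\[
h_R\to\Def_{\fq_S}\to\Def_{\fP_X}.
\]
Since $\MC_{\fP_X}\to\Def_{\fP_X}$ is smooth, we can choose compatible Maurer-Cartan representatives over the rings $R/\fm_R^k$. This lifts the composite to a map $h_R\to\MC_{\fP_X}$.

By Lemma~\ref{lem:push}, Theorem~\ref{thm:convert} applies to $X$. Composing with $\kappa_\omega$ gives $f\colon h_R\to\Def_{\fK_X}$, which acts by $\theta^1$ on tangent vectors and by $\theta^2$ on obstruction classes. By Lemmas~\ref{lem:cohomology} and~\ref{lem:criterion}, $R$ is a hull of $\Def_{\fK_X}$. Thus $\mathcal K(S)$ and $\Kur(X)$ have isomorphic completions, and Artin's approximation theorem~\cite{Ar} shows that the germs are isomorphic.

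If $H^0(\Theta_S)\otimes H^1(\OO_S)=0$, then either there are no $v_i$, or they vanish on every deformation of $S$ over an Artin ring. Hence $\Def_{\fq_S}=\Def_{\fP_S}$ and $H^1(\fq_S)=H^1(\fP_S)$. The argument above, with $\fP_S$ in place of $\fq_S$, then applies to $n=2$.
\end{proof}

\begin{remark}\label{rem:two}
When $n=2$ and $H^0(\Theta_S)\otimes H^1(\OO_S)\neq0$, the map $f$ still exists and $\theta^1$ is still bijective. So the completion of $\mathcal K(S)$ is a closed subspace of that of $\Kur(S^{[2]})$, with the same tangent space. However, $\theta^2$ may have a kernel, and we do not claim that the two spaces are equal.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Surfaces which are regular or have no vector fields}

If $H^0(\Theta_S)\otimes H^1(\OO_S)=0$, the vector fields drop out. Writing $d(t)$ for the matrix $d_{\mathcal F}(t)$ of the relative anticanonical bundle, we obtain for all $n\geq2$
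\begin{equation}\label{eq:linear}
\Kur(S^{[n]})\cong\{(t,\sigma)\in\Kur(S)\times H^0(K_S^{-1}) : d(t)\sigma=0\}.
\end{equation}
When $H^0(K_S^{-1})=0$ this is Fantechi's theorem, and for a K3 surface it is Beauville's smooth germ of dimension $21$.

\begin{corollary}
Suppose that $H^0(\Theta_S)\otimes H^1(\OO_S)=0$ and $n\geq2$. Then $S^{[n]}$ is unobstructed if and only if $S$ is unobstructed and $h^0(K^{-1}_{S_t})$ is constant near $t=0$.
\end{corollary}

\begin{proof}
Embed $\Kur(S)$ in $H^1(\Theta_S)$. All the equations in~\eqref{eq:linear} vanish to second order at the origin, so the germ is smooth exactly when they vanish identically. This means that $\Kur(S)$ is smooth and $d(t)\equiv0$.
\end{proof}

\subsection{Rational surfaces}

A rational surface is unobstructed, but $h^0(K^{-1})$ can drop under deformation. Its Hilbert schemes are then obstructed.

\begin{example}[A quadric cone]
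Let $S=\mathbb F_4$. The direct image on $\PP^1$ of the vertical tangent bundle is the bundle of Lie algebras $\OO(4)\oplus\OO\oplus\OO(-4)$, and that of $K_S^{-1}$ is its twist by $\OO(2)$. Hence
\[
H^1(\Theta_S)=H^1(\OO(-4)),\qquad H^0(K_S^{-1})=H^0(\OO(6))\oplus H^0(\OO(2)),\qquad H^1(K_S^{-1})=H^1(\OO(-2)).
\]
There is a single equation $\sum_{i=1}^{10}\ell_i(t)\sigma_i=0$, with $t\in\CC^3$. Its quadratic part is the Schouten bracket, which on $H^1(\OO(-4))\otimes H^0(\OO(2))$ is a nonzero multiple of the Serre pairing. So three of the $\ell_i$ are coordinates on $\CC^3$, and the others lie in the ideal they generate. After a change of the variables $\sigma_i$,
\[
\Kur(\mathbb F_4^{[n]})\cong\{t_1\sigma_1+t_2\sigma_2+t_3\sigma_3=0\}\times\CC^7\qquad(n\geq2).
\]
\end{example}

\begin{example}[Two components]
Let $S$ be the blow-up of $\PP^2$ at $m\geq10$ distinct points of a smooth cubic. Then $\Kur(S)$ is smooth of dimension $2m-8$, while $h^0(K_S^{-1})=1$ and $h^1(K_S^{-1})=m-9$. The space $H^1(K_S^{-1})$ is the cokernel of the evaluation of cubic forms at the $m$ points. The derivative of $d(t)$ at $0$ maps onto it, since each point can be moved off the cubic independently. Thus the entries of $d(t)$ are part of a coordinate system, and
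\[
\Kur(S^{[n]})\cong\{\sigma t_1=\cdots=\sigma t_{m-9}=0\}\subset\CC^{2m-8}\times\CC\qquad(n\geq2).
\]
This germ has two smooth components, of dimensions $2m-8$ and $m+2$. The first consists of Hilbert schemes of nearby surfaces. Along the second, the points remain on a cubic and the Poisson parameter $\sigma$ is free.
\end{example}

\subsection{Irregular surfaces}

For a complex torus all the brackets in Definition~\ref{def:K} vanish, and we recover a smooth germ of dimension $4+1+4=9$. The next example shows that the equations on the vector fields can be nontrivial.

\begin{example}[Commuting triples]
Let $S$ be the product of an elliptic curve, with coordinate $z$, and $\PP^1$. By the K\"unneth formula, $\fP_S$ is quasi-isomorphic to its subalgebra
\[
(\CC\oplus\CC\,d\bar z)\otimes\big(\CC\,\partial_z\oplus\mathfrak{sl}_2\oplus\partial_z\wedge\mathfrak{sl}_2\big),
\]
on which the differential vanishes. Here $q=1$, so the relevant elements of $\fq_S^1$ are
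\[
d\bar z\otimes(c\,\partial_z+a)+\partial_z\wedge w+(c'\partial_z+v)\otimes\eta,\qquad c,c'\in\CC,\quad a,w,v\in\mathfrak{sl}_2 .
\]
The Maurer-Cartan equation is $[a,w]=[a,v]=[v,w]=0$. These are the $2\times2$ minors of the matrix with columns $a,w,v$. For every $n\geq3$, the germ $\Kur(S^{[n]})$ is therefore the product of $\CC^2$ with the affine cone over the Segre variety $\PP^2\times\PP^2$.
\end{example}

\subsection{Noncommutative surfaces}\label{sec:nc}

When the structure sheaf of $S$ has no higher cohomology, the comparison holds for the DGLAs themselves.

\begin{theorem}\label{thm:nc}
Suppose that $H^1(\OO_S)=H^2(\OO_S)=0$. For every $n\geq2$, the Kodaira-Spencer algebra $\fK_{S^{[n]}}$ is $L_\infty$-quasi-isomorphic to $\fP_S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:push} we have $H^\bullet(\OO_X)=\CC$. The constant functions are central in $\fG_X$, so the inclusion $\fP_X\oplus\CC[1]\to\fG_X$ is a quasi-isomorphism of DGLAs. Consider
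\[
\fP_S\longrightarrow\fP_X\subset\fG_X\longrightarrow\fG_X\xleftarrow{\ \simeq\ }\fP_X\oplus\CC[1]\xrightarrow{\ \pr\ }\fK_X ,
\]
where the first arrow is that of Proposition~\ref{prop:lift} and the second is the automorphism of Lemma~\ref{lem:Linfty}. Inverting quasi-isomorphisms up to homotopy gives an $L_\infty$ morphism $\fP_S\to\fK_X$. It induces $\theta$ on cohomology, which is bijective by Lemma~\ref{lem:cohomology}.
\end{proof}

The formality theorem~\cite{Ko}, in its global form~\cite{CVdB}, states that $\fG_S$ is $L_\infty$-quasi-isomorphic to the Hochschild DGLA of $S$, that is, to $R\Gamma$ of the sheaf of polydifferential operators. Under the hypothesis of Theorem~\ref{thm:nc} we also have $\fG_S\simeq\fP_S\oplus\CC[1]$, and the following is immediate.

\begin{corollary}
If $H^1(\OO_S)=H^2(\OO_S)=0$ and $n\geq2$, the Hochschild DGLA of $S$ is $L_\infty$-quasi-isomorphic to $\fK_{S^{[n]}}\oplus\CC[1]$. In particular, the functor of noncommutative deformations of $S$ defined by this DGLA is isomorphic to the functor of deformations of the complex manifold $S^{[n]}$.
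\end{corollary}

\begin{remark}
The families of~\cite{NS,Li,Ra} attach to a noncommutative surface a moduli space of sheaves on it. We have not compared that construction with the isomorphism above.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, \textit{On the solutions of analytic equations.} Invent. Math. 5 (1968), 277--291.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \textit{Compact complex surfaces.} Second edition, Springer, 2004.

\bibitem{Be} A. Beauville, \textit{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle.} J. Differential Geom. 18 (1983), 755--782.

\bibitem{BFK} P. Belmans, L. Fu, A. Krug, \textit{Hochschild cohomology of Hilbert schemes of points on surfaces.} Preprint (2023).

\bibitem{BFR} P. Belmans, L. Fu, T. Raedschelders, \textit{Hilbert squares: derived categories and deformations.} Selecta Math. 25 (2019).

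\bibitem{Bo} F. Bottacin, \textit{Poisson structures on Hilbert schemes of points of a surface and integrable systems.} Manuscripta Math. 97 (1998), 517--527.

\bibitem{CVdB} D. Calaque, M. Van den Bergh, \textit{Hochschild cohomology and Atiyah classes.} Adv. Math. 224 (2010), 1839--1889.

\bibitem{dCM} M. A. de Cataldo, L. Migliorini, \textit{The Douady space of a complex surface.} Adv. Math. 151 (2000), 283--312.

\bibitem{Fa} B. Fantechi, \textit{Deformation of Hilbert schemes of points on a surface.} Compositio Math. 98 (1995), 205--217.

\bibitem{FM} D. Fiorenza, M. Manetti, \textit{Formality of Koszul brackets and deformations of holomorphic Poisson manifolds.} Homology Homotopy Appl. 14 (2012), no. 2, 63--75.

\bibitem{Fu} L. Fu, \textit{Twisted Hodge groups and deformation theory of Hilbert schemes of points on surfaces via Hodge modules.} Preprint (2024).

\bibitem{Gu} M. Gualtieri, \textit{Generalized K\"ahler metrics from Hamiltonian deformations.} arXiv:1807.09704.

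\bibitem{GMS} M. Gualtieri, M. Matviichuk, G. Scott, \textit{Deformation of Dirac structures via $L_\infty$ algebras.} Int. Math. Res. Not. (2020). Numbering refers to the arXiv version of February 2017.

\bibitem{HS} V. Hinich, V. Schechtman, \textit{Deformation theory and Lie algebra homology I, II.} Algebra Colloq. 4 (1997), 213--240, 291--316.

\bibitem{Hi} N. Hitchin, \textit{Deformations of holomorphic Poisson manifolds.} Mosc. Math. J. 12 (2012), 567--591.

\bibitem{Ka} D. Kaledin, \textit{Symplectic singularities from the Poisson point of view.} J. Reine Angew. Math. 600 (2006), 135--156.

\bibitem{Ko} M. Kontsevich, \textit{Deformation quantization of Poisson manifolds.} Lett. Math. Phys. 66 (2003), 157--216.

\bibitem{Li} C. Li, \textit{Deformations of the Hilbert scheme of points on a del Pezzo surface.} Preprint (2013).

\bibitem{LWX} Z.-J. Liu, A. Weinstein, P. Xu, \textit{Manin triples for Lie bialgebroids.} J. Differential Geom. 45 (1997), 547--574.

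\bibitem{Ma} M. Manetti, \textit{Lie methods in deformation theory.} Springer, 2022.

\bibitem{NA} V. Navarro Aznar, \textit{Sur la th\'eorie de Hodge-Deligne.} Invent. Math. 90 (1987), 11--76.

\bibitem{NS} T. Nevins, J. T. Stafford, \textit{Sklyanin algebras and Hilbert schemes of points.} Adv. Math. 210 (2007), 405--478.

\bibitem{Ra} E. Rains, \textit{The birational geometry of noncommutative surfaces.} arXiv:1907.11301.

\bibitem{Sc} G. Scheja, \textit{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen.} Math. Ann. 144 (1961), 345--360.

\bibitem{St} J. Steenbrink, \textit{Mixed Hodge structure on the vanishing cohomology.} Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\end{thebibliography}
\end{document}
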